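\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf The motion of motor proteins in smooth quasi-periodic environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirrahimi and Souganidis proved that, in a smooth periodic environment, the mass of a two-state Fokker--Planck system for motor proteins travels with constant velocity in the homogenization limit. We extend this to smooth environments in $\R^d$, $d\ge2$, which carry an additional incommensurate modulation with a Diophantine wave vector. The coefficients need not be analytic or small. We obtain the optimal rate, the Gaussian profile and a smooth invariant density. The convergence itself is also proved for generic wave vectors, and for all irrational ones when $d=1$.
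\end{abstract}

\noindent{\bf AMS Class. No:} 35B27, 35B15, 60K37, 92C05

\section{Introduction}

This paper concerns the limit $\e\to0$ in the system
\begin{equation}\label{model}
\begin{cases}
n^1_{\e,t}-\e\Delta n^1_\e-\operatorname{div}\big(n^1_\e D\psi(\frac x\e)\big)+\frac1\e\nu^1(\frac x\e)n^1_\e=\frac1\e\nu^2(\frac x\e)n^2_\e\\[1mm]
n^2_{\e,t}-\e\Delta n^2_\e+\frac1\e\nu^2(\frac x\e)n^2_\e=\frac1\e\nu^1(\frac x\e)n^1_\e
\end{cases}
\quad\text{in }\R^d\times(0,\infty).
\end{equation}
It describes molecules which switch between two conformations at the rates $\nu^1,\nu^2$, and which feel the potential $\psi$ in the first one. For smooth periodic coefficients, Mirrahimi and Souganidis \cite[Theorem 1.1]{MS} showed that a mass which starts at the origin concentrates on a line $x=t\bar v$.

We allow the periodic structure to be modulated by a wave which is incommensurate with it. We assume that, for some $\alpha\in\R^d$ and $\theta\in\T=\R/\Z$,
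\begin{equation}\label{coef}
\psi(y)=\Psi(y,\theta+\alpha\cdot y),\quad \nu^i(y)=V^i(y,\theta+\alpha\cdot y),\qquad \Psi,V^i\in C^\infty(\T^d\times\T),\quad V^i>0 .
\end{equation}
Let $\|\cdot\|$ be the distance to the nearest integer point. We call $\alpha$ Diophantine if there are $c,\tau>0$ with
\begin{equation}\label{dio}
\|\alpha\cdot z\|\ge c|z|^{-\tau}\quad\text{for all } z\in\Z^d\setminus\{0\}.
\end{equation}
Almost every $\alpha$ is Diophantine. The initial data are nonnegative and integrable, and the solution is the one given by the fundamental solution. We write $n_\e=n^1_\e+n^2_\e$, and $\rightharpoonup$ denotes convergence against bounded continuous functions.

\begin{theorem}\label{main}
Let $d\ge2$ and assume \eqref{coef} and \eqref{dio}. There are $\bar v\in\R^d$, $C>0$ and a positive definite matrix $\bar\Sigma$, all independent of $\theta$, with the following properties.

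(i) For all $\e,t>0$ and all bounded $1$-Lipschitz functions $\varphi$,
\[
\Big|\int\varphi(x)n_\e(x,t)\,dx-\int\varphi(x+t\bar v)n_\e(x,0)\,dx\Big|\le C\sqrt{\e t}\int n_\e(x,0)\,dx .
\]
In particular, as $\e\to0$,
\begin{equation}\label{conc}
n_\e(\cdot,0)\rightharpoonup I_0\delta\quad\text{implies}\quad n_\e(\cdot,t)\rightharpoonup I_0\,\delta(\cdot-t\bar v)\ \text{ for all }t>0.
\end{equation}

(ii) If $\e^{d/2}n_\e(\sqrt\e\,\cdot,0)\rightharpoonup I_0\delta$, then $\e^{d/2}n_\e(t\bar v+\sqrt\e\,\cdot,t)\rightharpoonup I_0\,\mathcal N(0,t\bar\Sigma)$. Hence the rate in (i) is optimal.

(iii) There are positive $\mu^1,\mu^2\in C^\infty(\T^{d+1})$ with $\int(\mu^1+\mu^2)=1$ such that $\mu^i(y,\theta+\alpha\cdot y)$ is a stationary solution of \eqref{model} for $\e=1$, and
\[
\bar v=-\int_{\T^{d+1}}\mu^1\,(D_y+\alpha\,\partial_\theta)\Psi .
\]
\end{theorem}

The convergence \eqref{conc}, without a rate, also holds for many wave vectors which are not Diophantine.

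\begin{theorem}\label{other}
Assume \eqref{coef}. Then \eqref{conc} holds, with $\bar v$ independent of $\theta$, for every irrational $\alpha$ if $d=1$, and for a residual set of $\alpha$ if $d\ge2$.
\end{theorem}

The hypotheses of \cite{MS} on the initial data imply $n_\e(\cdot,0)\rightharpoonup I_0\delta$. Their theorem is therefore the case of \eqref{conc} in which $\Psi,V^1,V^2$ do not depend on the last variable. Our proofs apply without change when each state has an arbitrary smooth drift of the form \eqref{coef}. They do not decide whether \eqref{conc} holds for the remaining null and meagre set of $\alpha$ when $d\ge2$, and they do not cover several modulations.

The stationary periodic problem was studied by Perthame and Souganidis \cite{PS}. Work following \cite{MS} gave diffusive limits for periodic coefficients \cite{AH,Pa}, and pathwise large deviations for periodic and locally periodic ones \cite{PeS,DK}. In stationary ergodic media, Fehrman \cite{Fe} homogenized systems of Hamilton--Jacobi equations of the type used in \cite{MS}. To deduce \eqref{conc} in this way one needs the effective Hamiltonian to be differentiable at the origin. In \cite{MS} this comes from the compactness of the periodic cell problem.

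For quasi-periodic coefficients the cell problem is degenerate elliptic. Kozlov \cite{Ko} solved it for operators in divergence form, whose invariant density is known in advance. Random walks with a general quasi-periodic drift have been studied on a line, on a strip and in stratified media \cite{Si,CG,DG,Br}. Already on a line, the central limit theorem can fail for Liouville frequencies \cite{DFS}, and with two phases the invariant measure need not be unique \cite{Cz}. For smooth drifts of arbitrary size and structure in $d\ge2$ we know of no earlier result like Theorem~\ref{main}.

The main task is to construct the invariant density. We approximate the coefficients by trigonometric polynomials of degree $M$ in $\theta$. A determinant estimate shows that the resulting problem has an almost invariant density which is a trigonometric polynomial of degree $M^C$. The available bounds for this density, and for the inverse of the operator, are exponential in a power of $M$. They are too weak to absorb the approximation error of a smooth function. The key step is Lemma~\ref{stable}, which compares two such densities with a loss that is only polynomial in their degree.

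Several ideas are borrowed. Approximation by analytic data follows Moser \cite{Mo}, and the use of a complex phase follows Herman \cite{He} and Avila \cite{Av}. Determinant estimates in Fourier variables and the use of algebraic level sets come from nonperturbative localization \cite{BG,BJ}. We also use Nummelin's splitting \cite{Nu} and the matrix-tree theorem for all minors \cite{Ch}. Lemma~\ref{stable} is modelled on O'Cinneide's entrywise perturbation bound for finite Markov chains \cite{OC}.

Throughout, $|z|$ and $\|\xi\|$ refer to the maximum norm, and $e_k(\theta)=e^{2\pi\ii k\theta}$. Positive constants $c,C$ depend only on the data in \eqref{coef} and \eqref{dio}, and never on $M$ or $\theta$.

Section~\ref{s:cell} formulates the cell problem on the circle, and Section~\ref{s:prel} collects three preliminary estimates. The almost invariant densities are built in Section~\ref{s:approx} and compared in Section~\ref{s:stab}. Theorems~\ref{main} and~\ref{other} are proved in Sections~\ref{s:trans} and~\ref{s:other}. The Appendix contains the estimates for the kernel of the cell problem.

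\section{The cell problem}\label{s:cell}

In the variables $(x/\e,t/\e)$, \eqref{model} is the forward equation of a Markov process $(X_t,I_t)$ on $\R^d\times\{1,2\}$. In state $i$ the position has generator $\Delta+b^i\cdot D$, where $b^1=-D\psi$ and $b^2=0$, and the state changes at rate $\nu^i$. We regard $F=(b^1,b^2,\nu^1,\nu^2)$ as a smooth function on $\T^d\times\T$.

Let $\cC_z=(z+[0,1)^d)\times\{1,2\}$ for $z\in\Z^d$, and normalize Lebesgue measure so that these cells have measure one. Write $[x]=z$ if $x\in\cC_z$. Let $p_\theta(x,x')$ be the transition density at time one. There is $\beta\in(0,1/2)$ such that $p_\theta\ge2\beta$ whenever $|[x]-[x']|\le1$. Put
\[
K_\theta(x,x')=p_\theta(x,x')-\beta\one_{[x]=[x']} .
\]
A step from $x$ to $x'$ between consecutive integer times is marked with probability $\beta\one_{[x]=[x']}/p_\theta(x,x')$. Whatever the past, a step is marked with probability $\beta$, and it then ends at a uniformly distributed point of the cell where it began. Let $T_1<T_2<\dots$ be the end times of the marked steps, let $Z_k$ be the corresponding cells, and let $\theta_k=\theta+\alpha\cdot Z_k$.

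The sequence $(Z_k,T_k)$ is a Markov chain. Its increment equals $(z,n+1)$ with probability $\beta\langle\one_{\cC_0},K^n_{\theta_k}\one_{\cC_z}\rangle$. Hence $\theta_k$ is a Markov chain on $\T$, with transition operator
\[
Pu(\theta)=\sum_{z\in\Z^d}a(\theta,z)\,u(\theta+\alpha\cdot z),\qquad
a(\theta,z)=\beta\sum_{n\ge0}\langle\one_{\cC_0},K_\theta^n\one_{\cC_z}\rangle .
\]
We set $A=1-P$. Adjoints are taken in $L^2(\T)$.

Let $F_M$ be the partial Fourier sum of $F$ of degree $M$ in the last variable. For large $M$ it defines in the same way $a_M$, $P_M$ and $A_M$, and $\beta$ can be chosen independent of $M$. We put $a_\infty=a$. The next lemma is proved in the Appendix.

\begin{lemma}\label{kernel}
There is $\kappa\in(0,1)$ such that, for all large $M\le\infty$ and all integers $r\ge1$,
\begin{equation}\label{k1}
\sum_za_M(\theta,z)=1,\qquad \kappa^{\max(1,|z|)}\le a_M(\theta,z)\le2e^{-c|z|},\qquad|\partial_\theta^ra_M(\theta,z)|\le C_re^{-c|z|},
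\end{equation}
\begin{equation}\label{k2}
|\log a_M(\theta,z)-\log a(\theta,z)|\le C_rM^{-r}(1+|z|).
\end{equation}
For finite $M$, $a_M(\cdot,z)$ is holomorphic near the strip $|\operatorname{Im}\theta|\le1/M$. Moreover, for $M\le\infty$,
\begin{equation}\label{k3}
|a_M(\theta+s+\ii\rho,z)|\le a_M(\theta,z)^{1-t}\,(2e^{-c|z|})^t\quad\text{if }|\rho|\le1/M\text{ and }t:=C(|s|+\rho^2)\le1 .
\end{equation}
\end{lemma}

The point of \eqref{k3} is that $t$ is quadratic in $\rho$. Theorem~\ref{main} follows from the solvability of the cell problem for $P$.

\begin{theorem}\label{cell}
Let $d\ge2$ and assume \eqref{coef} and \eqref{dio}. There is a positive $m\in C^\infty(\T)$ with $A^*m=0$ and $\int m=1$. For each $f\in C^\infty(\T)$ there is $\chi\in C^\infty(\T)$ with $A\chi=f-\int fm$.
\end{theorem}

The assumptions of this theorem are in force in Sections~\ref{s:prel}--\ref{s:trans}.

\section{Some preliminaries}\label{s:prel}

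In this section and the next we fix a large finite $M$ and drop it from the notation $a_M,P_M,A_M$. We begin with what ellipticity alone gives.

\begin{lemma}\label{gap}
Let $q\ge2$ and $0<r\le1/2$. Let $u$ be a linear combination of the $e_k$ with $|k|<q$ and $\|k\alpha\|\ge r$.

(i) We have $\|u\|_2\le q^{C/r}\|Au\|_2$.

(ii) If $u$ is real, $|\hat u|\le1$ and $\|A^*(1+u)\|_\infty\le q^{-C/r}$, then $1+u\ge q^{-C/r}$.
\end{lemma}

\begin{proof}
Let $n=\lceil1/r\rceil$ and $s=\lceil\log_2(4q)\rceil$. Let $w$ be the $s$-th convolution power of the uniform law on $\{0,\dots,n-1\}^d$, and put $Wu=\sum_zw(z)u(\cdot+\alpha\cdot z)$. Since $|\hat w(\xi)|\le2^{-s}$ for $\|\xi\|\ge r$, both $Wu$ and $W^*u$ are bounded by $\frac12\max|\hat u|$. Let $N=sn$ and $\lambda=\kappa^N\ge q^{-C/r}$. By \eqref{k1}, $P^N=\lambda W+U$, where $U$ has a nonnegative kernel of mass $1-\lambda$.

It follows that $\|P^Nu\|_\infty\le(1-\lambda/2)\|u\|_\infty$, and so $\|u\|_\infty\le2N\lambda^{-1}\|Au\|_\infty$. The inequality
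\begin{equation}\label{sob}
\|g\|_\infty^2\le\|g\|_2^2+2\|g\|_2\|g'\|_2
\end{equation}
gives $\|Au\|_\infty^2\le Cq\|Au\|_2\|u\|_2$, which proves (i).

For (ii), let $m=1+u$. If the constant in the hypothesis is large, then $\|m-P^{*N}m\|_\infty\le C^N\|A^*m\|_\infty\le\lambda/4$. As $W^*m\ge1/2$, we get $m\ge U^*m+\lambda/4$. Hence $m\ge U^{*j}m+\lambda/4$ for all $j\ge1$, and $U^{*j}m\to0$ in $L^1$.
\end{proof}

Next we select the scales at which the losses in Lemma~\ref{gap} are small. Let $q_1<q_2<\dots$ be the positive integers $k$ at which $\|k\alpha\|$ reaches a new minimum.

\begin{lemma}\label{arith}
There is $\gamma>0$ such that, for large $n$ and $q=q_n$, we have $q_{n+1}\le q^C$, $\|k\alpha\|\ge q^{\gamma-1}$ for $0<k<q$, and
\[
\sum_{0<k<q,\ \|k\alpha\|\le t}\|k\alpha\|^{-1}\le C(tq+q^{1-\gamma})\quad\text{for }0<t\le1 .
\]
\end{lemma}

\begin{proof}
Write $r_n=\|q_n\alpha\|=|q_n\alpha-p_n|$ with $p_n\in\Z^d$. By \eqref{dio}, $r_n\ge cq^{-\tau}$. The points $k\alpha$, $0\le k<q_{n+1}$, are $r_n$-separated in $\T^d$. Thus $q_{n+1}\le Cr_n^{-d}\le q^C$.

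The integer vector $u=q_np_{n-1}-q_{n-1}p_n$ satisfies $0<|u|\le2qr_{n-1}$. Say $u_1\ne0$, and let $z=(u_2,-u_1,0,\dots,0)$. Then $q$ divides $z\cdot p_n$, so $\|\alpha\cdot z\|\le|z|/q$. Now \eqref{dio} gives $|z|\ge cq^{1/(\tau+1)}$, and hence
\[
\min_{0<k<q}\|k\alpha\|=r_{n-1}\ge cq^{1/(\tau+1)-1}.
\]

For $0<k\le q/2$ we have $\|kp_n/q\|\ge r_{n-1}-r_n/2\ge r_{n-1}/2$. So the lattice $\Z^d+\Z p_n/q$ has covolume $1/q$, and its successive minima satisfy $r_{n-1}/2\le\lambda_1\le\dots\le\lambda_d\le1$. Consider its nonzero points of norm at most $2r\le2$. If $2r<\lambda_2$, they are collinear and number at most $Cr/r_{n-1}$. Otherwise they number at most $C\prod_i(1+r/\lambda_i)\le Cr^2/\prod_i\lambda_i\le Cr^2q$. Since $\|kp_n/q\|\le2\|k\alpha\|$ for $0<k<q$,
\[
\#\{0<k<q:\|k\alpha\|\le r\}\le C(r/r_{n-1}+r^2q).
\]
A dyadic decomposition bounds the sum by $C(r_{n-1}^{-1}\log q+tq)$. We may take $\gamma=1/(2\tau+2)$.
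\end{proof}

The last estimate concerns rational rotations. Let $p\in\Z^d$ and $Q\ge1$ have no common divisor. For functions on $\Z/Q\Z$ define
\[
B(\zeta)u(x)=\sum_za(\zeta+x/Q,z)\big(u(x)-u(x+p\cdot z)\big).
\]
For a large parameter $R$ and a linear map $T$ defined on a finite dimensional Hilbert space, let
\[
\cD(T)=\tfrac12\log\det(T^*T+e^{-2R}).
\]

\begin{lemma}\label{forest}
If $|\rho|\le1/M$ and $p/Q$ is close enough to $\alpha$, depending on $R$, then
\[
\cD(B(\ii\rho))\le\cD(B(0))+R+CQ(\rho^2+1/R).
\]
\end{lemma}

\begin{proof}
A forest with root set $S\subset\Z/Q\Z$ is a choice of $z(x)\in\Z^d$, for each $x\notin S$, such that the arrows $x\to x+p\cdot z(x)$ form no cycle or loop. Its weight is $\prod_{x\notin S}|a(\zeta+x/Q,z(x))|$. Let $Z_S(\zeta)$ be the sum of these weights, and let $Z_S=Z_S(0)$.

Let $B_{S,S'}$ be the minor of $B(\zeta)$ obtained by deleting the rows $S$ and the columns $S'$, and expand it by linearity in each row. A choice of arrows with a cycle gives dependent rows. A forest gives a minor of an incidence matrix, which is $0$ or $\pm1$, and which is $1$ if $S=S'$. Hence $|B_{S,S'}|\le Z_S(\zeta)$, with equality if $\zeta$ is real and $S=S'$.

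Call $x$ and $x+p\cdot z$ adjacent if $|z|\le1$. This graph is connected. Deleting the arrow at $x$ shows that $Z_S\le Z_{S\cup\{x\}}$. Adding an arrow shows that $Z_S\ge\kappa Z_{S\cup\{x\}}$ if $x$ is adjacent to $S$. In particular $Z_S\ge\kappa^Q$ for $S\neq\emptyset$, and the same holds at every real $\theta$. Therefore \eqref{k3} and H\"older's inequality give
\begin{equation}\label{Z}
Z_S(\theta+s+\ii\rho)\le Z_S(\theta)^{1-t}C^{Qt}\le Z_S(\theta)\,e^{CQ(|s|+\rho^2)}.
\end{equation}

Let $n=\lfloor cR\rfloor$, with $c$ so small that $\kappa^{-2n}\le e^{R/2}$. If $p/Q$ is close to $\alpha$, every ball of radius $n$ in the graph has $(2n+1)^d\ge n^2$ points. Take a maximal family of disjoint such balls, one of them centered at $0$. Every vertex is within distance $2n$ of a center, so the centers can be joined into a tree by paths of length at most $4n+1$. Joining the points of $S$ to this tree, we obtain a connected set which contains $S\cup\{0\}$ and has at most $5Q/n+2n|S|$ points. Hence
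\[
Z_S\le\kappa^{-5Q/n-2n|S|}Z_{\{0\}} .
\]
By the Cauchy--Binet formula,
\[
e^{2\cD(B(\ii\rho))}=\sum_{|S|=|S'|}e^{-2R|S|}|B_{S,S'}|^2\le Z_{\{0\}}^2\,e^{CQ(\rho^2+1/R)}\sum_j\binom Qj^2e^{-Rj}.
\]
The last sum is at most $(1+e^{-R/2})^{2Q}$. The same formula at $\rho=0$ gives $e^{2\cD(B(0))}\ge e^{-2R}Z^2_{\{0\}}$.
\end{proof}

\section{Almost invariant densities of polynomial degree}\label{s:approx}

Let $q=q(M)$ be the least $q_n\ge M^{C_0}$, where $C_0$ is a large constant. By Lemma~\ref{arith}, $q\le M^C$, and we may assume that $q^\gamma\ge M^3$. With $r=q^{\gamma-1}$, Lemma~\ref{gap} then applies to all modes $0<|k|<q$, and its constant satisfies
\begin{equation}\label{loss}
q^{C/r}\le e^{q/M^2}.
\end{equation}

\begin{proposition}\label{approx}
For large $M$ there is a real trigonometric polynomial $m_M$ of degree at most $q$ such that
\[
\int m_M=1,\qquad m_M\ge e^{-q/M^2},\qquad\|A_M^*m_M\|_\infty\le e^{-cq/M}.
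\]
\end{proposition}

\begin{proof}
Fix $R=M^3$ and $\rho=1/(2M)$. For $s\in\{0,\pm\rho\}$ let $A^s$ be the operator $A$ with $a(\theta,z)$ replaced by $a(\theta+\ii s,z)$. Then
\begin{equation}\label{matrix}
A^se_k=e_k-\sum_{l,z}\hat a(l,z)\,e^{-2\pi ls}\,e^{2\pi\ii k\alpha\cdot z}\,e_{k+l},\qquad|\hat a(l,z)|\le2e^{-2\pi|l|/M-c|z|}.
\end{equation}
For an interval $J\subset\Z$, let $A^s_J$ be the restriction of $A^s$ to the span of the $e_k$, $k\in J$.

\medskip\noindent{\bf Step 1:} There are numbers $\bar g_s\in[-R,R]$ such that, for every interval $J$ with $|J|\ge q/5$,
\begin{equation}\label{mean}
\cD(A^s_J)=|J|\big(\bar g_s+O(M^{-2})\big).
\end{equation}

All matrices below have norm at most $CM$. We use two consequences of the min-max principle. A perturbation of norm $e^{-2R}$ changes $\cD$ by at most $e^{-R}$ per column. A perturbation of rank $j$ changes $\cD$ by at most $CjR$.

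Discard from \eqref{matrix} the terms with $|l|>M^4$ or $|z|>M^4$. This truncation has norm at most $e^{-2R}$. Let $n=M^9$. Let $T_s(\xi)$ be the $n\times n$ section of the truncated matrix with indices $0,\dots,n-1$ and with $k\alpha$ replaced by $\xi+k\alpha$. Put $g_s=\cD(T_s)/n$, so that $|g_s|\le R$, and put $\bar g_s=\int_{\T^d}g_s$.

Cut $J$ into blocks of length $n$ and discard the entries which leave a block. This has rank at most $2M^4$ per block, so it costs $CM^7=CnM^{-2}$ per block. Averaging over the $n$ positions of the cuts, we find
\begin{equation}\label{birk}
\cD(A^s_J)=\sum_{k\in J}g_s(k\alpha)+O(|J|M^{-2}+nR).
\end{equation}

The function $e^{2ng_s}$ is a real trigonometric polynomial of degree at most $CM^{13}$. By Wongkew's theorem \cite{Wo}, the $\eta$-neighborhood of the zero set of a nonzero real polynomial of degree $N\le1/\eta$ has volume at most $CN\eta$ in a fixed ball. In the local coordinates $\tan\pi(\xi_i-\xi_i^0)$ this applies to the level sets of $g_s$. Take $\eta=M^{-18}$ and integrate over the levels. This gives
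\[
\int_{\T^d}\operatorname*{osc}_{|\xi'-\xi|\le\eta}g_s(\xi')\,d\xi\le CRM^{13}\eta=CM^{-2}.
\]
Mollifying the local supremum and infimum, we place $g_s$ between two functions whose means differ by at most $CM^{-2}$ and whose $C^j$ norms are at most $C_jM^{3+18j}$. By \eqref{dio} and their Fourier expansions, the sums of these functions over $\{k\alpha:k\in J\}$ differ from $|J|$ times their means by at most $M^C$. This exponent does not depend on $C_0$, so \eqref{mean} holds if $C_0$ is large.

\medskip\noindent{\bf Step 2:} We have $\bar g_{\pm\rho}\le\bar g_0+CM^{-2}$.

In the basis of characters of $\Z/Q\Z$, the matrix $B(\ii s)$ is given by \eqref{matrix}, with $p/Q$ in place of $\alpha$ in the exponential and with indices modulo $Q$. So the analogue of \eqref{birk} holds for it. Let $p/Q\to\alpha$ with $M$ fixed. The corresponding functions converge uniformly to $g_s$, and the subgroups generated by $p/Q$ equidistribute in $\T^d$. Hence all limit points of $\cD(B(\ii s))/Q$ equal $\bar g_s+O(M^{-2})$, and Lemma~\ref{forest} gives the claim.

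\medskip\noindent{\bf Step 3:} If $\pi$ is an invariant probability measure of $P$, then
\begin{equation}\label{hole}
|\hat\pi(k)|\le e^{-cq/M}\quad\text{for }q/3\le|k|\le2q/3 .
\end{equation}

We may take $k>0$. Let $L=\lfloor q/4\rfloor$ and $J=[k-L,k+L]\subset(0,q)$. Let $\mathcal V$ be the volume, that is, the square root of the Gram determinant, of the vectors $Ae_j$, $j\in J$. Let $\mathcal V'$ be the volume of these vectors together with $e_k$. The distance from $e_k$ to their span is $\mathcal V'/\mathcal V$.

Define $\cE e_j=e^{2\pi\rho|j-k|}e_j$. The map $\cE^{-1}$ multiplies $(2L+2)$-dimensional volumes by at most the product of its $2L+2$ largest eigenvalues, which is $e^{-2\pi\rho(L+1)}\prod_{j\in J}e^{-2\pi\rho|j-k|}$. Since $\cE e_k=e_k$ and $\cE Ae_j=e^{2\pi\rho|j-k|}\cE A\cE^{-1}e_j$,
\[
\log\mathcal V'\le-2\pi\rho L+\cD\big((\cE A\cE^{-1})_J\big).
\]
Up to the truncation and a perturbation of rank $CM^4$, the last matrix is the direct sum of $A^{\rho}$ on the left half of $J$ and $A^{-\rho}$ on the right half. Steps 1 and 2 give
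\begin{equation}\label{upper}
\log\mathcal V'\le-\pi L/M+|J|\bar g_0+CqM^{-2}.
\end{equation}

Order the $j\in J$ by increasing $\|j\alpha\|$. By Lemma~\ref{gap}(i) and the min-max principle, the singular values of $A^0_J$, in increasing order, are at least the numbers $q^{-C/\|j\alpha\|}$. Hence
\[
\cD(A_J^0)-\log\mathcal V\le\sum_{j\in J}\log\big(1+e^{-R}q^{C/\|j\alpha\|}\big).
\]
Let $t=2C\log q/R$. The terms with $\|j\alpha\|>t$ are at most $e^{-R/2}$. By Lemma~\ref{arith}, the others add up to at most $C(tq+q^{1-\gamma})\log q\le CqM^{-2}$. Thus
\[
\log\mathcal V\ge|J|\bar g_0-CqM^{-2}.
\]

Together with \eqref{upper}, this gives a function $\chi$ with spectrum in $J$ such that $\|e_k-A\chi\|_2\le e^{-cq/M}$. By Lemma~\ref{gap}(i) and \eqref{loss}, $\|\chi\|_2\le2e^{q/M^2}$. So \eqref{sob} gives $\|e_k-A\chi\|_\infty\le e^{-cq/M}$ with a smaller $c$. Since $\int A\chi\,d\pi=0$, \eqref{hole} follows.

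\medskip\noindent{\bf Step 4:} The construction of $m_M$.

An invariant measure $\pi$ exists by compactness. Let $m_M=\sum_{|k|\le q/2}\hat\pi(k)e_k$. The entries $A^*(j,k)$ are bounded by $Ce^{-|j-k|/M}$. Since $A^*\pi=0$, the $j$-th coefficient of $A^*m_M$ is, up to sign, the sum of $A^*(j,k)\hat\pi(k)$ over those $k$ for which exactly one of $|j|,|k|$ is at most $q/2$. In each such term either \eqref{hole} applies or $|j-k|\ge q/6$. Summing, we get $\|A^*m_M\|_\infty\le e^{-cq/M}$. The lower bound for $m_M$ follows from Lemma~\ref{gap}(ii) and \eqref{loss}.
\end{proof}

\section{Stability of the densities -- The proof of Theorem~\ref{cell}}\label{s:stab}

In the next lemma the density may be as small as $e^{-H}$, but the estimate loses only a power of $H$.

\begin{lemma}\label{stable}
There are constants $C_1,C_2$ with the following property. Let $a,\tilde a$ be kernels which satisfy \eqref{k1} and
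\[
|\log\tilde a(\theta,z)-\log a(\theta,z)|\le\omega(1+|z|).
\]
Let $m,\tilde m$ be positive trigonometric polynomials of mean one and degree at most $\ell$. Assume that, for some $H\ge\max(C_1,\log(\ell/\omega))$,
\[
m\ge e^{-H},\qquad\|A^*m\|_\infty+\|\tilde A^*\tilde m\|_\infty\le e^{-C_1H},\qquad\sigma:=C_2\,\omega\,(\ell H)^{\tau+1}\le1/8 .
\]
Then $|\tilde m/m-1|\le4\sigma$.
\end{lemma}

\begin{proof}
Let $h=\tilde m/m$. The means are equal, so $h$ takes the value $1$. If the conclusion fails, $h$ also takes one of the values $1\pm4\sigma$. We treat $1+4\sigma$. In the other case one uses $[1-3\sigma,1-\sigma]$ in place of $[1+\sigma,1+3\sigma]$ below.

Choose an integer $1\le L\le CC_1H$ such that $\sum_{|z|>L}(a+\tilde a)\le e^{-C_1H}$. Put
\[
n=4\ell,\qquad g=16\,\omega L,\qquad\Delta=2(n+1)g .
\]
Given $C_1$, we take $C_2$ so large that $\Delta\le\sigma$ and, by \eqref{dio},
\begin{equation}\label{short}
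2\Delta/\sigma<\|\alpha\cdot z\|\quad\text{for }0<|z|\le nL .
\end{equation}

\medskip\noindent{\bf Step 1:} A band of values of $h$ with finite components.

There is an interval $[t-\Delta,t+\Delta]\subset[1+\sigma,1+3\sigma]$ whose preimage $E$ under $h$ has measure at most $2\Delta/\sigma$. The function $h$ takes each value at most $2\ell$ times, so $E$ consists of at most $n$ arcs. Join two points of $E$ if they differ by $\alpha\cdot z$ with $|z|\le L$. A connected set of $n+1$ points would have two points in the same arc, contrary to \eqref{short}. Hence every component $\Gamma$ of this graph has at most $n$ points.

\medskip\noindent{\bf Step 2:} Two test functions.

Fix a component $\Gamma$. Divide each of $(t-\Delta,t)$ and $(t,t+\Delta)$ into $n+1$ open intervals of length $2g$. On each side, take the midpoint of the first interval which contains no value of $h$ on $\Gamma$. Let $\varrho_\Gamma$ be the probability measure on these two midpoints which has mean $t$. For $\theta\in\Gamma$ set
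\begin{equation}\label{test}
\phi_0(\theta)=\int\one_{s<h(\theta)}\,d\varrho(s),\qquad\phi_1(\theta)=\int s\,\one_{s<h(\theta)}\,d\varrho(s),
\end{equation}
with $\varrho=\varrho_\Gamma$. Outside $E$ set $\phi_0=\one_{h>t}$ and $\phi_1=t\phi_0$. These are Borel functions with values in $[0,2]$.

Outside $E$, \eqref{test} holds with every $\varrho_\Gamma$, and also with the Dirac mass at $t$. Consequently, if $\theta'=\theta+\alpha\cdot z$ with $|z|\le L$, then \eqref{test} holds at $\theta$ and $\theta'$ with the same $\varrho$. The support of this $\varrho$ is at distance at least $g$ from $h(\theta)$.

Let $h_z(\theta)=h(\theta)\tilde a(\theta,z)/a(\theta,z)$. Since $|\log(h_z/h)|\le g/8$, for $s$ in the support of $\varrho$ the number $s-h_z(\theta)$ has the sign of $s-h(\theta)$ and has modulus at least $g/2$. Therefore
\begin{align*}
\phi_1(\theta')-\phi_1(\theta)-h_z(\theta)\big(\phi_0(\theta')-\phi_0(\theta)\big)
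&=\int(s-h_z(\theta))\big(\one_{s<h(\theta')}-\one_{s<h(\theta)}\big)\,d\varrho(s)\\
&\ge\frac g2\,|\phi_0(\theta')-\phi_0(\theta)| .
\end{align*}

\medskip\noindent{\bf Step 3:} The balance of the fluxes.

Multiply the last inequality by $m(\theta)a(\theta,z)$, sum over $|z|\le L$ and integrate. Since $mah_z=\tilde m\til a$, the left side becomes
\[
-\int\phi_1A^*m+\int\phi_0\tilde A^*\tilde m+O(e^{-C_1H})=O(e^{-C_1H}).
\]
On the right we keep only $z=(1,0,\dots,0)$. As $g\ge\omega\ge e^{-H}$, we get
\begin{equation}\label{flux}
\|\phi_0(\cdot+\alpha_1)-\phi_0\|_1\le Ce^{(2-C_1)H}.
\end{equation}

On the other hand, $|m'|+|\tilde m'|\le C\ell^2$, and $\sigma m\ge e^{-2H}$. So $h>1+3\sigma$ on an arc of length $\lambda=e^{-5H}$ around a point where $h=1+4\sigma$. Likewise $h<1+\sigma$ on an arc of the same length around a point where $h=1$. On these arcs $\phi_0$ equals $1$ and $0$ respectively. By \eqref{dio}, a translate of one arc by $k\alpha_1$, with $1\le k\le\lambda^{-C}$, covers half of the other. Hence
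\[
\|\phi_0(\cdot+\alpha_1)-\phi_0\|_1\ge\lambda/(2k)\ge e^{-CH},
\]
where $C$ does not depend on $C_1$. This contradicts \eqref{flux} if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cell}]
{\bf The density.} Fix a large integer $r$. For $M$ large, depending on $r$, apply Lemma~\ref{stable} to $(a_M,m_M)$ and $(a_{2M},m_{2M})$, with
\[
\omega=C_rM^{-r},\qquad\ell=q(2M),\qquad H=q(M)/M^2 .
\]
The hypotheses follow from \eqref{k2} and Proposition~\ref{approx}, since the residuals are at most $e^{-cMH}$, $H\ge M$ and $\ell H\le M^C$. We obtain
\[
\|m_{2M}/m_M-1\|_\infty\le C_rM^{C-r},
\]
with an exponent $C$ independent of $r$. Hence, along the powers of two, $m_M$ converges uniformly to a positive function $m$, faster than any power of $1/M$. As $m_M$ has degree at most $M^C$, $m$ is smooth. In the limit, $A^*m=0$ and $\int m=1$.

\medskip\noindent{\bf The corrector.} We may assume that $\int fm=0$. We have
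\[
\int m\,Ae_k\,\overline{e_j}=\Phi_{j-k}(k\alpha),\qquad\Phi_l(\xi)=\sum_z\widehat{ma}(l,z)\big(1-e^{2\pi\ii\xi\cdot z}\big).
\]
By \eqref{k1}, the Lipschitz constant of $\Phi_l$ decays faster than any power of $|l|$. Moreover $\Phi_l(0)=0$, and $\Phi_l(-l\alpha)=0$ because $A^*m=0$. For $j\ne k$ it follows that
\[
|\Phi_{j-k}(k\alpha)|\le C_r|j-k|^{-r}\min(\|j\alpha\|,\|k\alpha\|),\qquad\max(\|j\alpha\|,\|k\alpha\|)\ge c|j-k|^{-\tau}.
\]
So the off-diagonal entries of the matrix
\[
T(j,k)=\frac{\Phi_{j-k}(k\alpha)}{\|j\alpha\|\,\|k\alpha\|},\qquad j,k\ne0,
\]
decay faster than any power of $|j-k|$. Also $\operatorname{Re}T\ge c$, because
\[
\operatorname{Re}\int m\,Au\,\bar u=\frac12\sum_z\int m\,a(\cdot,z)\,|u(\cdot+\alpha\cdot z)-u|^2\ge c\sum_k\|k\alpha\|^2|\hat u(k)|^2 .
\]

Let $y_k=\widehat{mf}(k)/\|k\alpha\|$, which decays rapidly. The finite sections of $Tx=y$ have solutions with $\|x\|_{\ell^2}\le C\|y\|_{\ell^2}$. Commuting $T$ with multiplication by $k^r$ gives
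\[
\|k^rx\|_{\ell^2}\le C_r\big(\|k^ry\|_{\ell^2}+\|k^{r-1}x\|_{\ell^2}\big),
\]
uniformly in the section. In the limit we obtain a rapidly decaying solution. Then $\chi=\sum_{k\ne0}x_ke_k/\|k\alpha\|$ is smooth and $mA\chi=mf$, since both sides have mean zero.
\end{proof}

\section{The transport of the mass -- The proof of Theorem~\ref{main}}\label{s:trans}

Let $f(\theta)=\sum_zz\,a(\theta,z)$ and $\bar v=\beta\int fm$. By Theorem~\ref{cell} there is a smooth real vector $\chi$ with $A\chi=f-\bar v/\beta$. The increments of $T_k$ are geometric with mean $1/\beta$. Hence
\[
Y_k=Z_k-\bar vT_k+\chi(\theta_k)
\]
is a martingale for the filtration of $(Z_k,T_k)$. By \eqref{k1}, its increments have uniformly bounded moments of all orders.

Let $k(t)=\min\{k:T_k\ge t\}$, which is a stopping time bounded by $t+1$. The times $T_1$ and $T_{k(t)}-t$ have geometric tails, and the drift is bounded. So
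\[
X_t-X_0-t\bar v-(Y_{k(t)}-Y_1)
\]
is bounded in $L^2$, uniformly in $t$, $\theta$ and the starting point. This gives
\begin{equation}\label{var}
\E|X_t-X_0-t\bar v|^2\le Ct
\end{equation}
for $t\ge1$, and for $t\le1$ the bound is immediate. Up to the total mass, $n_\e(\cdot,t)$ is the law of $\e X_{t/\e}$. Thus \eqref{var} implies (i).

The conditional covariance of $Y_{k+1}-Y_k$ is a continuous function $\Sigma(\theta_k)$. It is positive definite, because each increment $(z,2)$ of $(Z_k,T_k)$ with $|z|\le1$ has probability at least $\beta^2$. By Theorem~\ref{cell}, $m$ is the only invariant probability measure of $P$. Hence $k^{-1}\sum_{j\le k}\Sigma(\theta_j)\to\int\Sigma m$ in probability, uniformly in $\theta_1$. Since $k(t)/t\to\beta$, the functional central limit theorem for martingales gives
\[
t^{-1/2}(X_t-X_0-t\bar v)\Longrightarrow\mathcal N(0,\bar\Sigma),\qquad\bar\Sigma=\beta\int\Sigma m,
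\]
uniformly in the starting point. This proves (ii).

For (iii), consider the measure
\[
\lambda_\theta=\beta\sum_z m(\theta+\alpha\cdot z)\sum_{n\ge0}\one_{\cC_z}K_\theta^n .
\]
Because $P^*m=m$, it is invariant under $p_\theta$. Its translate by $z\in\Z^d$ is $\lambda_{\theta+\alpha\cdot z}$, and it depends smoothly on $\theta$ by the bounds in the Appendix. Evolve $\lambda_\theta$ by the semigroup and average over the times in $[1,2]$. The result is a positive stationary solution which is smooth in $(y,\theta)$. By the translation property it has the form $\mu^i(y,\theta+\alpha\cdot y)$ with $\mu^i\in C^\infty(\T^{d+1})$, and $\int(\mu^1+\mu^2)=1$. When the process on the torus starts from $\mu$, we have $\E(X_t-X_0)=t\int b^1\mu^1$. Comparing with \eqref{var} identifies $\bar v$.\qed

\section{The case of other wave vectors -- The proof of Theorem~\ref{other}}\label{s:other}

It suffices to show that $\E|X_t-X_0-t\bar v|^2=o(t^2)$, uniformly in $\theta$ and the starting point.

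\medskip\noindent{\bf Generic wave vectors.}
Lemma~\ref{kernel} and \eqref{Z} do not use \eqref{dio}, and their constants are uniform for $\alpha$ in a bounded set. Let $\alpha=p/Q$ in lowest terms. By the matrix-tree theorem, the ergodic measures of $P$ have weights proportional to $Z_{\{x\}}(\theta)$ at the points $\theta+x/Q$, where $0\le\theta<1/Q$. By \eqref{Z}, these weights change by a bounded factor with $\theta$. So any two invariant probability measures satisfy
\[
\int\varphi\,d\pi\le C\int\varphi\,d\tilde\pi+C/Q\quad\text{for all $1$-Lipschitz }\varphi:\T\to[0,1].
\]
By compactness this remains true, with $2C/Q$ as the last term, for $\alpha$ in a neighborhood of $p/Q$.

The vectors $\alpha$ which lie in such neighborhoods for arbitrarily large $Q$ form a residual set. For them $\pi\le C\tilde\pi$, so $P$ has only one invariant probability measure $\pi$. Put $\bar v=\beta\int f\,d\pi$ and $\chi_n=n^{-1}\sum_{j<n}\sum_{l<j}P^lf$. Then
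\[
A\chi_n=f-n^{-1}\sum_{j<n}P^jf\longrightarrow f-\bar v/\beta\quad\text{uniformly}.
\]
With $\chi_n$ in place of $\chi$, the sequence $Y_k$ is a martingale up to an arbitrarily small drift. The proof of \eqref{var} then gives the required bound.

\medskip\noindent{\bf One dimension.}
Let $\partial=\partial_y+\alpha\partial_\theta$ on $\T^2$. For an invariant probability measure $\mu=(\mu^1,\mu^2)$ of $(X_t,\theta+\alpha X_t,I_t)$, put $v(\mu)=\sum_i\int b^i\,d\mu^i$. Below $j$ denotes the state other than $i$.

On the flow lines of $\partial$, the conditional densities of $\mu$ are nonnegative solutions of the stationary system. Harnack's inequality gives $\mu^j+|\partial\mu^i|\le C\mu^i$. The flux $\sum_i(b^i\mu^i-\partial\mu^i)$ is annihilated by $\partial$, so it equals $v(\mu)$ times Lebesgue measure. If $v(\mu)\ne0$, then $\mu^1$ dominates a positive multiple of Lebesgue measure. Hence at most one ergodic measure has $v\neq0$.

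Suppose now that $v(\tilde\mu)=0$ for some $\tilde\mu$, and let $\mu$ be any invariant measure. Mollify $\mu$ and $\tilde\mu$ at scale $\eta$ on $\T^2$. We obtain positive functions $m^i,\tilde m^i$ which satisfy the same Harnack bounds. They solve stationary systems whose drifts and rates are within $C\eta$ of $b^i,\nu^i$, and their fluxes are $v(\mu)$ and $0$.

Let $w^i=\log(m^i/\tilde m^i)$ and $s^i=w^j-w^i$, which is bounded. Following the usual relative entropy computation, test the first system with $w^i$ and the second with $e^{w^i}$, and subtract. This yields
\[
\sum_i\int m^i\big(|\partial w^i|^2+\nu^i(e^{s^i}-1-s^i)\big)\le C\eta\sum_i\int m^i\big(|\partial w^i|+|s^i|\big),
\]
and so $\sum_i\int m^i(|\partial w^i|+|s^i|)\le C\eta$. Subtracting $e^{w^1}$ times the second flux from the first gives, pointwise,
\[
|v(\mu)|\le C\sum_im^i\big(|\partial w^i|+|s^i|+\eta\big).
\]
We integrate and let $\eta\to0$, and find $v(\mu)=0$.

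In either case all invariant measures have the same velocity $\bar v$. By the Krylov--Bogolyubov argument, the expected time average of the drift tends to $\bar v$ uniformly in the starting point. The Markov property turns this into convergence in $L^2$, and the Brownian part of $X_t$ has variance $2t$.\qed

\appendix
\section{The proof of Lemma~\ref{kernel}}

We use standard properties of the fundamental solution of a parabolic system with smooth bounded coefficients \cite{Fr}. It has Gaussian upper bounds, together with its derivatives, and it inherits smooth or holomorphic dependence on parameters. For real coefficients and rates bounded below, it is bounded below near the diagonal. All this holds uniformly for $F_M$ and its complex translates, since $F_M$ is bounded in every $C^r$ on the strip $|\operatorname{Im}\theta|\le1/M$. Also $\|F_M-F\|_{C^1}\le C_rM^{-r}$.

\medskip\noindent{\bf Step 1:} The proof of \eqref{k1}.

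The kernel $K_\theta$ is nonnegative and has mass $1-\beta$, so $\sum_za=1$. Since $K_\theta\ge\beta$ between equal or neighboring cells, $a(\theta,z)\ge\beta^{1+|z|}$, and we take $\kappa=\beta^2$. Consider the Banach algebra of kernels with the norm
\[
\|K\|_*=\sup_x\int|K(x,x')|\,e^{c|[x']-[x]|}\,dx' .
\]
For small $c$ we have $\|K_\theta\|_*\le1-\beta/2$, and $K_\theta$ is a smooth function of $\theta$ with values in this algebra. Summing the Neumann series gives the upper bounds in \eqref{k1}.

\medskip\noindent{\bf Step 2:} A multiplicative estimate.

Let $G=(b,\nu)$ be one of our real coefficient fields on $\R^d$. Let
\[
G'=(b',\nu')=G+\eta U+\ii\sqrt\eta\,U',\qquad0\le\eta\le\eta_0,
\]
where $U,U'$ are real and bounded by one in $C^1$. We claim that, if $\eta_0$ and $c$ are small,
\begin{equation}\label{holder}
|a_{G'}(z)|\le a_G(z)^{1-t}(2e^{-c|z|})^t,\qquad t=\eta/\eta_0 .
\end{equation}

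Write $dX=b\,ds+\sqrt2\,dw$ for the process with coefficients $G$. By Girsanov's formula and analytic continuation, $p_{G'}(x,dx')=\E_x[\mathcal Z;(X_1,I_1)\in dx']$, where
\[
\mathcal Z=\exp\Big(\frac1{\sqrt2}\int_0^1(b'-b)\cdot dw-\frac14\int_0^1(b'-b)\cdot(b'-b)\,ds-\int_0^1(\nu'-\nu)\,ds\Big)\prod_{\text{jumps}}\frac{\nu'}{\nu}.
\]
The terms of order $\sqrt\eta$ in $\log\mathcal Z$ are purely imaginary. Hence $|\mathcal Z|\le e^{\eta\Xi}$, where $\Xi$ is the modulus of a stochastic integral with bounded integrand plus $C(1+\text{number of jumps})$. Each exponential moment of $\Xi$ is uniformly bounded. By H\"older's inequality,
\[
|p_{G'}|\le p_G^{1-t}\,\bar p^{\,t},\qquad\bar p(x,dx')=\E_x[e^{\eta_0\Xi};(X_1,I_1)\in dx'] .
\]

If $[x]=[x']$, holomorphic dependence on the coefficient of $U'$ gives $p_{G'}=p_G+O(\eta)+\ii\,O(\sqrt\eta)$, with real error terms. Since $K_G\ge\beta$ there, $|K_{G'}|\le e^{C\eta}K_G$. Define $\bar K=e^{C\eta_0}K_G$ if $[x]=[x']$, and $\bar K=\bar p$ otherwise. Then $|K_{G'}|\le K_G^{1-t}\bar K^t$ everywhere.

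As $\eta_0,c\to0$, $\|\bar K\|_*$ tends uniformly to $1-\beta$, so we may assume that it is at most $1-\beta/2$. The series which defines $a_{G'}$ then converges uniformly, and H\"older's inequality applied to it gives \eqref{holder}.

\medskip\noindent{\bf Step 3:} The conclusion.

Replacing $\theta$ by $\theta+s+\ii\rho$ in $F_M$ changes the real part by $O(|s|+\rho^2)$ and the imaginary part by $O(|\rho|)$, in $C^1$. So \eqref{holder} gives \eqref{k3}, and the uniform convergence of the series gives holomorphy. Finally, \eqref{holder} and the lower bound in \eqref{k1} imply $|a_{G'}(z)|\le a_G(z)e^{C\eta(1+|z|)}$. Applying this to $F$ and $F_M$ in both orders, with $U'=0$, proves \eqref{k2}.\qed

\begin{thebibliography}{99}\small
\bibitem{AH} G. Allaire and H. Hutridurga, On the homogenization of multicomponent transport, Discrete Contin. Dyn. Syst. Ser. B 20 (2015).
\bibitem{Av} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. 215 (2015).
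\bibitem{BG} J. Bourgain and M. Goldstein, On nonperturbative localization with quasi-periodic potential, Ann. of Math. 152 (2000).
\bibitem{BJ} J. Bourgain and S. Jitomirskaya, Absolutely continuous spectrum for 1D quasiperiodic operators, Invent. Math. 148 (2002).
\bibitem{Br} J. Br\'emont, Planar random walk in a stratified quasi-periodic environment, arXiv:2007.01573.
\bibitem{Ch} S. Chaiken, A combinatorial proof of the all minors matrix tree theorem, SIAM J. Algebraic Discrete Methods 3 (1982).
\bibitem{CG} J.-P. Conze and Y. Guivarc'h, Marches en milieu al\'eatoire et mesures quasi-invariantes pour un syst\`eme dynamique, Colloq. Math. 84/85 (2000).
\bibitem{Cz} K. Czudek, Simple random walks on higher dimensional tori are mixing and not uniquely ergodic, arXiv:2412.10790.
\bibitem{DK} S. Della Corte and R. C. Kraaij, Large deviations for Markov processes with switching and homogenisation via Hamilton--Jacobi--Bellman equations, arXiv:2212.02282.
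\bibitem{DFS} D. Dolgopyat, B. Fayad and M. Saprykina, Erratic behavior for 1-dimensional random walks in a Liouville quasi-periodic environment, arXiv:1901.10709.
\bibitem{DG} D. Dolgopyat and I. Goldsheid, Constructive approach to limit theorems for recurrent diffusive random walks on a strip, arXiv:2008.11072.
\bibitem{Fe} B. Fehrman, Stochastic homogenization of monotone systems of viscous Hamilton--Jacobi equations with convex nonlinearities, arXiv:1205.1581.
\bibitem{Fr} A. Friedman, Partial Differential Equations of Parabolic Type, Prentice-Hall, 1964.
\bibitem{He} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, Comment. Math. Helv. 58 (1983).
\bibitem{Ko} S. M. Kozlov, Averaging differential operators with almost periodic, rapidly oscillating coefficients, Mat. Sb. 107 (1978).
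\bibitem{MS} S. Mirrahimi and P. E. Souganidis, A homogenization approach for the motion of motor proteins, arXiv:1201.3747.
\bibitem{Mo} J. Moser, A rapidly convergent iteration method and non-linear partial differential equations, I, Ann. Scuola Norm. Sup. Pisa 20 (1966).
\bibitem{Nu} E. Nummelin, A splitting technique for Harris recurrent Markov chains, Z. Wahrsch. Verw. Gebiete 43 (1978).
\bibitem{OC} C. A. O'Cinneide, Entrywise perturbation theory and error analysis for Markov chains, Numer. Math. 65 (1993).
\bibitem{Pa} C. D. Pahlajani, Periodic homogenization for switching diffusions, arXiv:2506.22862.
\bibitem{PeS} M. A. Peletier and M. C. Schlottke, Large-deviation principles of switching Markov processes via Hamilton--Jacobi equations, arXiv:1901.08478.
\bibitem{PS} B. Perthame and P. E. Souganidis, Asymmetric potentials and motor effect: a homogenization approach, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
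\bibitem{Si} Ya. G. Sinai, Simple random walks on tori, J. Statist. Phys. 94 (1999).
\bibitem{Wo} R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, Pacific J. Math. 159 (1993).
\end{thebibliography}

\end{document}
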